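# Even–odd differences in CC DIS to all orders: the next-to-leading small-$x$ logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The next-to-leading small-$x$ logarithms of the odd-moment non-singlet coefficient functions for $F_2$, $F_L$ and $F_3$ in charged-current deep-inelastic scattering, and of the splitting function $P^-_{\rm ns}$, are resummed to all orders in $\alpha_s$. The result holds in the $\overline{\rm MS}$ scheme with full colour dependence. It fixes the two highest logarithms of the even–odd differences at every order. Only one- and two-loop input is used, and the three-loop terms of $F_3$ and $P^-_{\rm ns}$ are recovered for all colour factors. Explicit predictions are given for the coefficient functions at four loops and for the splitting function at five.

## 1. Introduction

Charged-current (CC) deep-inelastic scattering (DIS) involves two sets of non-singlet coefficient functions, one defined by even and one by odd Mellin moments. Their third-order differences were first studied through fixed moments [1,2] and are now known for all $x$ [3,4]. At fourth order low moments of coefficient functions have been computed [5]. The splitting functions $P^\pm_{\rm ns}$ are known to three [6] and four loops [7].

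All-order information at small $x$ is very different for the two sets. For even moments the three highest towers of logarithms have been treated [8], see also [9]. That method does not apply to the dominant $x^0$ terms of the odd-moment quantities beyond the large-$N_c$ limit [8].

For these terms the leading logarithms (LL) of $P^-_{\rm ns}$ follow from the infrared evolution equations of Kirschner and Lipatov [10–12]. Minamiguchi has recently obtained the LL terms of the $\overline{\rm MS}$ coefficient function for $F_3$ from such equations, with an assumption on their $O(\epsilon)$ terms [13]. Running-coupling and some single-logarithmic effects were included in a cutoff scheme in [14]. To my knowledge the next-to-leading logarithms (NLL) have not been resummed for any of these quantities, cf. Section 3 of [15].

This report provides that resummation. The results are in Section 2, their derivation is in Appendix A, and the analytic coefficients are in Appendix B.

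## 2. Resummed CC coefficient functions and their consequences

The even- and odd-moment coefficient functions are denoted by $C_i^+$ and $C_i^-$, $i=2,L,3$. Thus $C^+_{2,L}$ and $C_3^-$ refer to $\nu p+\bar\nu p$, and the other three to $\nu p-\bar\nu p$. Both currents couple to the open quark line, so the $d^{abc}d_{abc}$ part of $C_3^-$ is removed as in [1]. The scales are $\mu_r=\mu_f=Q$, and

$$a=\frac{\alpha_s}{4\pi},\qquad C_{FA}=C_F-\frac{C_A}{2},\qquad \beta_0=\frac{11}{3}C_A-\frac23n_f,\qquad L=\ln x .$$

The differences are expanded as

$$C_i^+-C_i^-=\sum_n a^n\,\delta c_i^{(n)},\qquad P^+-P^-=\sum_n a^{n+1}\,\delta P^{(n)} .$$

Moments are taken with $x^{N-1}$, so $L^k$ corresponds to $(-1)^kk!/N^{k+1}$. At order $a^n$ the NLL terms are $L^{2n-2}$ in $C_{2,3}$, $L^{2n-4}$ in $C_L$ and $L^{2n-3}$ in $P$.

**The resummation.** In $4-2\epsilon$ dimensions let $\mathcal D=(\epsilon+\beta_0a)\,a\partial_a$. Define power series $V$ and $H^\pm$, both starting at order $a$, by

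$$\big[N-\epsilon+\mathcal D-(6C_F+2C_A)a\big]V=2aC_{FA}(1-N-\epsilon)+2aC_A\,\partial_NV+V^2, \tag{1}$$

$$\big[N-\epsilon+\mathcal D-6C_Fa\big]H^\pm=2aC_F\Big(1-N-\epsilon-4\tau_\pm\frac VN\Big)+(H^\pm)^2, \tag{2}$$

with $\tau_+=0$ and $\tau_-=1$. Define $\Phi_i^\pm=1+O(a)$ by

$$\big[N+\mathcal D-3C_Fa-H^\pm\big]\Phi_i^\pm=N(1+\kappa_iH^\pm),\qquad \kappa_2=0,\quad\kappa_3=-1 . \tag{3}$$

Write $H_0$ for $H$ at $\epsilon=0$ and $H_*$ for $H$ at $\epsilon=-\beta_0a$. Then, to NLL accuracy and for either sign,

$$P=3C_Fa+H_*,\qquad C_{2,3}=\Phi_{2,3}\big|_{\epsilon=0}\,E,\qquad C_L=N\big[(2-N)H_0+2C_Fa\big]E, \tag{4}$$

where

$$E=\exp\int_0^a\frac{da'}{\beta_0\,a'^2}\,\big[H_*(a')-H_0(a')\big]. \tag{5}$$

The derivation is a leading-power factorization argument. Like other infrared evolution equations, it takes from [10,11] the identification of the infrared-sensitive configurations, which I do not prove anew. Four constants are fixed by matching, three at one loop and one at two loops.

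The splitting function has a closed form. The Kirschner–Lipatov function

$$U(N)=2aC_A\,\partial_N\ln\big[e^{z^2/4}D_p(z)\big],\qquad z=\frac{N}{\sqrt{2aC_A}},\quad p=\frac{C_{FA}}{C_A},$$

where $D_p$ is a parabolic cylinder function, obeys $NU=2aC_{FA}+2aC_AU'+U^2$. At $\epsilon=-\beta_0a$ the operator $\mathcal D$ drops out of Eqs. (1) and (2). Substitution then gives, at NLL,

$$V_*=U\big(N+(\beta_0-2C_F-4C_A)a\big)-2aC_{FA},$$

$$P^\pm=\frac12\left\{N+\beta_0a-\sqrt{(N+\beta_0a)^2-8aC_F\Big(1+\frac N2-4\tau_\pm\frac{V_*}{N}\Big)}\right\}. \tag{6}$$

For $P^+$ this is the known result [8,9]. For $P^-$ the LL part is that of [10,12], and the NLL part is new.

**Fourth order.** For $C_A=3$ and $C_F=4/3$, Eq. (4) predicts

$$\begin{aligned}
\delta c_2^{(4)}&=0.26631\,L^7+(3.97462-0.11696\,n_f)\,L^6+O(L^5),\\
\delta c_3^{(4)}&=0.26631\,L^7+(4.83498-0.11696\,n_f)\,L^6+O(L^5),\\
\delta c_L^{(4)}&=8.11193\,L^5+(82.0082-0.54870\,n_f)\,L^4+O(L^3).
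\end{aligned}\tag{7}$$

These differences are not small. The ratio of the odd- to the even-moment LL coefficient of $C_{2,3}$ is $1.30$, $1.12$ and $2.09$ at two, three and four loops.

**Comparison with fixed orders.** None of the following coefficients is used in the derivation. Expanding Eq. (4) gives

$$\begin{aligned}
c_3^{(2)-}\big|_{L^2}&=-\tfrac{103}{6}C_AC_F+21C_F^2+\tfrac53C_Fn_f,\\
c_3^{(3)-}\big|_{L^4}&=-\tfrac{166}{27}C_A^2C_F+\tfrac{43}{36}C_AC_F^2+\tfrac{89}{12}C_F^3+\tfrac{46}{27}C_AC_Fn_f-\tfrac{31}{18}C_F^2n_f,\\
P^{(2)-}\big|_{L^3}&=\tfrac{40}{9}C_A^2C_F-\tfrac{14}{9}C_AC_F^2-4C_F^3-\tfrac{16}{9}C_AC_Fn_f+\tfrac{20}{9}C_F^2n_f .
\end{aligned}\tag{8}$$

All thirteen numbers agree with the diagram calculations, namely Eqs. (3.18) and (3.21) of [3] and the small-$x$ limit in [6]. For QCD one also finds

$$\delta c_2^{(2)}\big|_{L^2}=\tfrac{16}{9},\qquad \delta c_3^{(2)}\big|_{L^2}=\tfrac{32}{9},$$

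$$c_2^{(3)+}\big|_{L^4}=-\tfrac{2932}{81}+\tfrac{728}{243}n_f,\qquad c_L^{(3)+}\big|_{L^2}=-\tfrac{7456}{27}+\tfrac{64}{3}n_f .$$

These are the exact values quoted in [4]. The $L^6$ term of $P^{(3)-}$ agrees with Eq. (3.16) of [15].

For the following NLL terms [4] lists only coefficients fitted at $x\ge10^{-6}$, so the comparison is merely indicative.

| Term | Eq. (4) | Fit in [4] |
|---|---|---|
| $L^0$ in $\delta c_L^{(2)}$ | $10.667$ | $10.663$ |
| $L^4$ in $\delta c_2^{(3)}$ | $8.444-0.757\,n_f$ | $8.483-0.76\,n_f$ |
| $L^4$ in $\delta c_3^{(3)}$ | $9.284-0.757\,n_f$ | $9.688-0.771\,n_f$ |
| $L^2$ in $\delta c_L^{(3)}$ | $68.15-7.11\,n_f$ | $62.18-6.63\,n_f$ |

A further test is the coefficient

$$P^{(3)-}\big|_{L^5}=\tfrac{22496}{1215}-\tfrac{1184}{1215}\,n_f \tag{9}$$

implied by Eq. (6). It can be checked against the exact result of [7]; I have not made this comparison.

**Colour structure.** Since $V$ is proportional to $C_{FA}$, the LL and NLL differences contain the factor $C_FC_{FA}$ at every order. They contain no higher group invariants.

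The suppression by $1/N_c^2$, conjectured in [16] and observed at third order in [1,2], holds for all $x$. The planarity argument is of a standard type [17], and I include it for completeness.

Keep $aN_c$ and $n_f/N_c$ fixed, discard the vanishing tadpole graphs, and split each gluon into a $U(N_c)$ and a $U(1)$ part. Each $U(1)$ gluon costs $N_c^{-2}$. Each piece that becomes detached when these gluons are deleted gains at most $N_c^2$. Without tadpoles, detaching $k$ pieces takes at least $k+1$ gluons. Up to $O(N_c^{-2})$, therefore, only graphs on a disc remain, with the open quark line on the boundary.

The even–odd difference of the unfactorized structure functions is twice the $s$-channel discontinuity of the crossed graphs. Their boundary order is incoming quark, outgoing $W$, incoming $W$, outgoing quark. An $s$-channel cut requires disjoint paths joining the first point to the third and the second to the fourth. No such paths exist on a disc. The difference is thus $O(N_c^{-2})$, and by uniqueness of $\overline{\rm MS}$ factorization so are the differences of the $C_i$ and of $P$.

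## 3. Summary

Eqs. (1)–(6) resum the two highest small-$x$ logarithms of all six non-singlet CC coefficient functions and of $P^\pm_{\rm ns}$. The odd-moment NLL terms are new beyond the known fixed orders, and they pass the three-loop tests (8).

Two logarithms do not approximate these functions at accessible $x$ [4,8]. Their use is as end-point constraints for moment-based reconstructions like those of [1,2], and as checks of future calculations. The $d^{abc}d_{abc}$ part of $F_3$ needs additional two-gluon states [13] and is not covered. At the next logarithmic order, $\pi^2$ terms from repeated phases enter, cf. [15,18].

## A. Appendix

This appendix derives Eqs. (1)–(5). Put $\alpha=2a$. Assign weight one to $N$, $\epsilon$, $\sqrt a$ and the inverse of a large logarithm. The LL parts of $C_{2,3}$, $P$ and $C_L$ then have weights 0, 1 and 2, and NLL means one unit more.

**Amplitudes.** Consider the forward quark–antiquark amplitude with flavour exchange, as a function of $\rho=\ln(s/\mu^2)$. Its partial waves are

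$$M(N)=\int_0^\infty d\rho\;e^{-N\rho}M(\rho),$$

with signature factors $\xi_\pm=(e^{-i\pi N}\pm1)/2$. Even and odd moments involve the $t$-channel colour singlets $M_1^+$ and $M_1^-$. The positive-signature adjoint amplitude $M_8$ is also needed.

The Born graph acts on a $t$-channel colour matrix by $X\to T^bXT^b$. Its eigenvalue is $T=C_F$ for the singlet and $T=C_{FA}$ for the adjoint. Its Dirac factor is the number $2-2\epsilon$ of transverse directions. In the normalization of [10,13], the Born term is therefore $\alpha T(1-\epsilon)$.

The factorization input [10,11] is that, at leading power, low transverse scales enter in two ways:

1. through gluons coupling to the external lines of harder subamplitudes;
2. through a $t$-channel quark pair joining two subamplitudes, which I call a *link*.

Purely gluonic $t$-channel states are excluded by the flavour exchange.

I regulate the gluons by $\overline{\rm MS}$ subtraction at the scale $\mu$. Links are restricted to transverse lengths

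$$r<r_0=2e^{-\gamma_E}/\mu ,$$

the scale choice familiar from transverse-momentum resummation [19]. The equation for $-dM/d\ln\mu^2$ has weight two at LL, so all its terms of weight three are required.

**The link.** Let $l$ be the loop momentum, $s_{1,2}$ the two subenergies and $w=s_1s_2/s$, so that $l^2=-(w+l_\perp^2)$. The quark propagators give $l_\perp^2/(w+l_\perp^2)^2$, and the subamplitudes give $w^{N-1}$. Then

$$\int_0^\infty dw\,\frac{w^{N-1}\,l_\perp^2}{(w+l_\perp^2)^2}=(l_\perp^2)^{N-1}\,(1-N)\,\frac{\pi}{\sin\pi N}. \tag{10}$$

The last factor converts the product of two discontinuities into one. With a momentum cutoff the link thus contributes $KM^2$, where $K=1-N$.

In position space the corresponding expression at $\epsilon=0$ involves the Bessel function $\mathrm K_1$:

$$r^2\!\int_0^\infty\! dw\,w^N\mathrm K_1^2(r\sqrt w)=\Big(\frac4{r^2}\Big)^{N}\frac{\Gamma(N)\,\Gamma^2(1+N)\,\Gamma(2+N)}{\Gamma(2+2N)} .$$

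At $r=r_0$ this equals $\mu^{2N}[1-N+O(N^2)]/N$, which gives the same $K$. The two cutoffs also give the same coefficient at $N=\epsilon$, where the transverse integral is logarithmic. Hence $K$ has no term linear in $\epsilon$.

**Gluons on external lines.** Each pair of legs with a large invariant $s_{jk}$ contributes [20]

$$\alpha\,\mathbf T_j\!\cdot\!\mathbf T_k\,\big[\ln(-s_{jk}/\mu^2)-\tfrac32\big]$$

to the evolution kernel. By colour conservation, the $s$- and $u$-channel pairs sum to $-\alpha\mathbf T_t^2(\rho-\frac32)$ plus a phase. Here $\mathbf T_t^2$ is $0$ for the singlet and $C_A$ for the adjoint, and $\rho$ becomes $-\partial_N$.

The phase changes the signature and feeds $2i\pi\alpha C_FM_8$ into the singlet. Division by $\xi_-/\xi_+=-i\tan(\pi N/2)$ gives

$$-\frac{4\alpha C_F}{N}\,M_8\,\big[1+O(N^2)\big]$$

in the equation for $M_1^-$. Transitions from negative to positive signature are of order $\alpha NM$. They have weight four, as does the two-loop cusp term.

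Each of the two $t$-channel pairs of legs gives the one-loop splitting function with $C_F\to T$,

$$\alpha T\Big[\frac1N+\frac12+O(N)\Big]=K\,\frac{\alpha T}{N}+\frac32\,\alpha T+O(\alpha N).$$

The first term is a link attached to a Born subamplitude and has already been counted. The remaining constants add up to $\alpha(\frac32\mathbf T_t^2+3T)=3\alpha C_F$ in both colour channels.

**Other terms of weight three.** There are three candidates.

(i) A link of length $r_0$ can be dressed by one gluon. This has weight three only if the gluon supplies a rapidity logarithm or a signature-changing phase. Such a gluon is eikonal, and it couples to colour charges at the transverse positions of the two subamplitudes. Its transverse integral is therefore the massless propagator at separation $0$ or $r$. The first is scaleless. The second is proportional to

$$e^{\epsilon\gamma_E}\,\Gamma(-\epsilon)\Big(\frac{\mu^2r^2}{4}\Big)^{\epsilon}=-\frac1\epsilon-\ln\frac{r^2}{r_0^2}+O(\epsilon). \tag{11}$$

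The pole is removed by the subtraction, and nothing finite remains at $r=r_0$. This is the reason for using a position-space cutoff.

(ii) A term $M^3$ could come from two links. Their lengths are independent integration variables with separate cutoffs. The derivative acts on one at a time, while the other link is part of a subamplitude. No new term arises.

(iii) One-loop constants at $\rho=0$ have weight four, except for a phase. This would add $\lambda\alpha^2/N$ to the equation for $M_1^-$, and hence $\lambda\alpha^2/N^2$ to $P^-$. The terms above already give the known $\delta P^{(1)}=C_FC_{FA}(8L^2+16L+\dots)$ [21]. Therefore $\lambda=0$.

**The equations for $H$ and $V$.** At fixed $s$, the derivative $-d/d\ln\mu^2$ acts on $M$ as $\partial_\rho+\mathcal D-\epsilon$. The term $-\epsilon$ appears because the Born coupling is not accompanied by a loop integral. Collecting all contributions,

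$$\begin{aligned}
(N-\epsilon+\mathcal D-3\alpha C_F)\,M_8&=\alpha C_{FA}(1-\epsilon)+\alpha C_A\,\partial_NM_8+KM_8^2,\\
(N-\epsilon+\mathcal D-3\alpha C_F)\,M_1^\pm&=\alpha C_F(1-\epsilon)-4\tau_\pm\alpha C_FM_8/N+K(M_1^\pm)^2 .
\end{aligned}$$

Set $V=KM_8$ and $H^\pm=KM_1^\pm$. To this accuracy $K\partial_NM_8=\partial_NV+V$, which gives Eqs. (1) and (2).

**$F_2$ and $F_3$.** The current is colourless, so only links and the $t$-channel pair of target legs contribute. For $\mu<Q$ the kernel is $3C_Fa+H$.

For $\mu>Q$ the virtuality drops out. The structure function then depends only on $\rho$, and its transform $\Phi$ obeys Eq. (3). The source $N$ is the Born term. The source $\kappa NH$ describes a link whose quarks carry finite fractions of the momentum of the current, so that one rapidity logarithm is lost.

The crossover near $r\sim1/Q$ has no logarithmic range. There the exact link factor differs from both limiting forms by $O(N)$. Switching sharply at $\mu=Q$ thus causes an error $O(NH)$, of weight two. The unfactorized structure function is therefore

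$$\widehat F_i=\Phi_i\,G,\qquad \mathcal DG=-(3C_Fa+H)\,G,\qquad G|_{a=0}=1 . \tag{12}$$

At first order the pole at $N=0$ cancels in Eq. (12). The pole at $N=-\epsilon$ gives $aC_Fx^\epsilon(-2/\epsilon+3+2\kappa)$. The known limits $c_2^{(1)}\to C_F(3-2L)$ and $c_3^{(1)}\to C_F(1-2L)$ [4] then fix $\kappa_2=0$ and $\kappa_3=-1$.

**$F_L$.** A longitudinal current couples only to links with $r\sim1/Q$. Let $z=1-\bar z$ be the momentum fraction of the interacting quark. The light-cone wave function [22] gives the measure

$$dz\,z^{N-1}\,dr^2\;4z^2\bar z^2Q^2\,\mathrm K_0^2\big(\sqrt{z\bar z}\,Qr\big).$$

By Eq. (11), it multiplies $(Q^2/\mu^2)^N\,NM_1G$ evaluated at $\mu=2e^{-\gamma_E}/r$.

At $N=0$ the measure integrates to 2, and $z$ has the normalized density $2\bar z$. Hence

$$\langle\ln z\rangle=-\tfrac32,\qquad \langle\ln(Q^2/\mu^2)\rangle=-2-\langle\ln z\bar z\rangle=0 .$$

Corrections of order $\epsilon$ to the measure do not survive mass factorization. The region $s\sim Q^2$ adds a term $j\alpha NG$ with a constant $j$. Since $(1-\frac32N)M_1=(1-\frac12N)H$ to this accuracy,

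$$\widehat F_L=N\big[(2-N)H+j\alpha\big]G . \tag{13}$$

The one-loop result $c_L^{(1)}=4C_F/(N+1)$ gives $j=C_F$.

**Mass factorization.** In the $\overline{\rm MS}$ scheme $\widehat F=CZ$, where $\mathcal DZ=-PZ$ and $P$ does not depend on $\epsilon$. By Eq. (12),

$$(\epsilon+\beta_0a)\,a\partial_a\ln(G/Z)=P-3C_Fa-H .$$

The ratio $G/Z$ is finite order by order if and only if the right-hand side vanishes at $\epsilon=-\beta_0a$. This is the familiar evaluation at the critical point, cf. [23], and it gives $P$ in Eq. (4). Setting $\epsilon=0$ and integrating gives $G/Z=E$. Eqs. (12) and (13) then yield the coefficient functions.

## B. Appendix

This appendix gives the expansion of Eqs. (1)–(5). Abbreviate $c=C_F$, $f=C_{FA}$, $b=\beta_0/2$ and $y=\epsilon/N$, so that $C_A=2c-2f$. Write

$$V=\sum_n\frac{\alpha^n\,[v_n(y)+Nu_n(y)]}{N^{2n-1}},\qquad H^-=\sum_n\frac{\alpha^n\,[h_n(y)+Ng_n(y)]}{N^{2n-1}} .$$

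The starting values are $v_1=f$, $h_1=c$, $u_1=-f(1+y)$ and $g_1=-c(1+y)$. With sums over $k+m=n+1$,

$$\begin{aligned}
(1+ny)\,v_{n+1}&=-C_A(2n-1+y\partial_y)v_n+\textstyle\sum v_kv_m,\\
(1+ny)\,u_{n+1}&=(3c+C_A-nb)v_n-C_A(2n-2+y\partial_y)u_n+2\textstyle\sum v_ku_m,\\
(1+ny)\,h_{n+1}&=-4c\,v_n+\textstyle\sum h_kh_m,\\
(1+ny)\,g_{n+1}&=(3c-nb)h_n-4c\,u_n+2\textstyle\sum h_kg_m .
\end{aligned}$$

The even-moment case follows by setting $f=0$ at fixed $c$ and $b$. With all functions and their $y$-derivatives taken at $y=0$, and $h_0=0$,

$$H_*=\sum_n\frac{\alpha^n}{N^{2n-1}}\big[h_n+N(g_n-b\,h'_{n-1})\big],$$

$$\ln E=-\sum_n\frac{\alpha^n}{n\,N^{2n}}\Big[h_n'+N\Big(g_n'-\frac b2\,h''_{n-1}\Big)\Big].$$

For the intermediate values set $c=1$ and let $[x_0,x_1,\dots]=\sum_kx_kf^k$. Omitting $O(y^2)$ where it is not needed,

$$\begin{aligned}
v_2&=\frac{[0,-2,3]}{1+y},\qquad h_2=\frac{[1,-4]}{1+y},\qquad h_3=\frac{[2,0,-12]}{(1+y)(1+2y)},\\
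v_3&=[0,12,-34,24]+y\,[0,-40,112,-78],\\
h_4&=[5,-56,128,-96]+y\,[-29,344,-792,600],\\
u_2&=[0,5,-4]-bf+y\,(b-3)f,\qquad g_2=[1,4]-b+y\,(b-3),\\
u_3&=[0,-30,69,-36]+b\,[0,8,-12]+y\big([0,88,-181,78]+b\,[0,-26,38]\big),\\
g_3&=[3,-16,16]+b\,[-4,12]+y\big([-15,56,-32]+b\,[12,-36]\big),\\
g_4&=[10,88,-288,144]+b\,[-16,0,84]+y\big([-78,-480,1616,-744]+b\,[94,16,-512]\big).
\end{aligned}$$

Restoring $c$ and dropping lower logarithms, the differences for $i=2,3$ are

$$\begin{aligned}
\frac{\delta c_i^{(2)}}{cf}&=-4L^3-8(1-\kappa_i)L^2,\\
\frac{\delta c_i^{(3)}}{cf}&=-\frac{10c+24f}{15}\,L^5+\frac{113c-80f-46\beta_0+\kappa_i(30c+36f)}{9}\,L^4,\\
\frac{\delta c_i^{(4)}}{cf}&=-\frac{169c^2-316cf+246f^2}{315}\,L^7-\bigg[\frac{409c^2-2194cf+990f^2}{135}\\
&\qquad+\beta_0\,\frac{245c+681f}{270}-\kappa_i\,\frac{82c^2-116cf+96f^2}{45}\bigg]L^6 .
\end{aligned}$$

For the longitudinal structure function they are

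$$\begin{aligned}
\frac{\delta c_L^{(2)}}{cf}&=-32L-48,\\
\frac{\delta c_L^{(3)}}{cf}&=-\frac{16}{3}(c+6f)L^3+16\,(9c-11f-3\beta_0)L^2,\\
\frac{\delta c_L^{(4)}}{cf}&=-\frac{16}{15}(15c^2-31cf+24f^2)L^5\\
&\quad-\frac89\big[137c^2-530cf+288f^2+\beta_0(11c+63f)\big]L^4 .
\end{aligned}$$

The splitting-function differences at three, four and five loops are

$$\begin{aligned}
\frac{\delta P^{(2)}}{cf}&=4fL^4+\frac{16}{3}(\beta_0-4c+4f)L^3,\\
\frac{\delta P^{(3)}}{cf}&=\frac{8}{45}(7c^2-16cf+12f^2)L^6+\frac{16}{15}(11c^2-36cf+18f^2+3\beta_0f)L^5,\\
\frac{\delta P^{(4)}}{cf}&=-\frac{88c^3-430c^2f+636cf^2-297f^3}{315}\,L^8\\
&\quad-\frac{16}{315}\big[140c^3-506c^2f+644cf^2-240f^3-\beta_0(21c^2-47cf+36f^2)\big]L^7 .
\end{aligned}$$
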